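\documentclass[aps,prd,preprint,nofootinbib,amsfonts,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\medskip\noindent{\sl #1}}

\begin{document}

\title{Optimal Quantum Phase Estimation using the Aharonov-Bohm effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle on a ring threaded by a non-Abelian flux carries out Quantum Phase
Estimation when it is left alone for one return time. This raises two questions: how
accurate can the ring be made, and could a more elaborate Aharonov-Bohm experiment do
better? Here we show that an experiment whose error has probability density $P$ needs at
least $\|(\sqrt P)'\|_2$ root-mean-square laps around the flux, even with arbitrary
potentials, ancillas and feedback. Free motion on the ring comes arbitrarily close to this
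bound, for every $P$ and every gauge field. In particular, the ring finds an eigenphase to
within $\epsilon$ with certainty. At speed $v$ and radius $r$ the shortest time for this
task is $\pi^2r/(\epsilon v)$, to leading order at high precision and large angular
momentum. We also prove that predicting the position of the particle is BQP-complete for
polynomially many laps and PSPACE-complete for exponentially many.
\end{abstract}

\maketitle

\section{Introduction}

When a physical system runs a quantum algorithm, the cost of the algorithm has to be paid
in physical quantities such as time and energy. A particularly simple system of this kind
was found by Splittorff \cite{Split} and developed by Bjerregaard and Splittorff
\cite{BS}. A particle with an internal colour state is localised on a ring around a
non-Abelian Aharonov-Bohm flux \cite{AB,WuYang}. After the return time $t_R$ it reappears
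at an angle set by an eigenphase of the Aharonov-Bohm phase factor, so the ring performs
Quantum Phase Estimation (QPE) \cite{Kitaev,NC}. These papers use a constant gauge field,
the single time $t_R$, and a wave packet which becomes sharp at infinite energy. They do
not determine what a given accuracy must cost.

The aim of this article is to determine that cost. We measure it by the root-mean-square
number $N$ of laps around the flux, and we find that the fewest laps with which the error
can be given the probability density $P$ is
\begin{equation}
 N_{\min}[P]=\left(\int_{-\pi}^{\pi}\Big(\frac{d\sqrt{P}}{dz}\Big)^2dz\right)^{1/2}.
 \label{eq:main}
\end{equation}
The lower bound allows entangled particles, time-dependent potentials, motion off the
ring and the help of a quantum computer. The matching upper bound uses one free particle
and one position measurement. It follows that $\pi/(2\epsilon)$ laps is the threshold for
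an answer which is \emph{never} wrong by more than $\epsilon$, whereas the wave packet of
\cite{Split,BS} needs of order $1/(\epsilon\delta)$ laps to fail with probability
$\delta$. The laps can be completed in an arbitrarily short time, or at an energy which
does not grow with the precision. In addition, \cite{BS} argues from the cost of a brute
force method that the ring is hard to simulate. We replace this argument by completeness
theorems, which also show that the difficulty lies in the number of colours.

Several ingredients have a history. Cohen, Vaidman and Aharonov \cite{CVA} proposed to
measure an electromagnetic flux from the revival of a Gaussian packet at $t_R$, Kia{\l}ka,
Stickler and Hornberger \cite{KSH} studied the flux-induced rotation of the revival in
atomic ring traps, and Zygelman \cite{Zyg} found spin-dependent displacements. Fractional
revivals \cite{AP} have recently been proposed as beam splitters \cite{RR}, and the
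quantity we read out is a modular variable in the sense of \cite{APP}. For a phase
imprinted on a probe by a given generator, the optimal error distributions are well
understood \cite{Holevo,BHZW}, including under a constraint on the second moment of the
generator \cite{Hayashi}. We also borrow the standard way of bounding the sensitivity of a
controlled evolution \cite{Boixo,PJ}. The restriction to gauge-invariant measurements is
discussed in \cite{LuYu} for a charge on a prescribed path. What is new here, to our
knowledge, is the sharp bound in terms of the motion of the particles, valid for arbitrary
control and a completely unknown flux, together with the proof that free evolution attains
it.

Section \ref{sec:problem} defines the competing experiments and their cost. In
Section \ref{sec:AB} we show that the ring performs QPE at every rational fraction of
$t_R$, and Section \ref{sec:example} gives an example with two colours.
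Section \ref{sec:QPE} proves Eq.~(\ref{eq:main}) and derives the optimal running time.
Section \ref{sec:simul} treats simulation. Technical steps and the idealisations we make
are collected in the appendices.

\section{The Problem}\label{sec:problem}

We are handed a unitary $n\times n$ matrix $U$, in the form of a gauge field, and a state
with
\begin{equation}
 U\ket{u}=e^{i\phi_u}\ket{u}\:.
\end{equation}
We must output an estimate $\hat\theta$ of $\phi_u$. We write $[x]$ for the representative
of $x$ modulo $2\pi$ in $(-\pi,\pi]$, and call $z=[\hat\theta-\phi_u]$ the error.

\subsection{The particle on a ring}

The particle has mass $m_q$ and charge $q$, and the ring has radius $r$. In units where
$\hbar=m_qr^2=1$ the return time $t_R=4\pi m_qr^2/\hbar$ equals $4\pi$, and
\begin{equation}
 H=\tfrac12\Pi^2\:,\qquad \Pi=-i\partial_\phi-a(\phi)\:,\qquad
 a(\phi)=\frac{qr}{\hbar}A_\phi(\phi)\:. \label{eq:H}
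\end{equation}
Here $a(\phi)$ is any bounded, piecewise continuous, periodic Hermitian matrix function.
Its values at different angles need not commute. The operator $\Pi$ is the angular
velocity, so a state of mean energy $E$ has root-mean-square angular velocity
$\omega=\sqrt{2E}$.

Colour is carried from $0$ to $\phi$ by the unitary matrix $W(\phi)$, defined by
$W'=iaW$ and $W(0)=1$. With the sign convention of \cite{BS},
\begin{equation}
 U=W(2\pi)^{-1}\:,\qquad W(\phi+2\pi)=W(\phi)\,U^{-1}\:. \label{eq:U}
\end{equation}
The second relation holds because both sides solve the same initial value problem.

\subsection{General Aharonov-Bohm experiments}\label{sec:general}

To show that the free ring cannot be beaten we must say what it competes against. An
experiment which works for all fields works in particular for the family
\begin{equation}
 a_\theta(\phi)=a_0(\phi)-\frac{\theta}{2\pi}\:, \label{eq:family}
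\end{equation}
where $a_0$ is a field with $\phi_u=0$. For this family
$W_\theta=e^{-i\theta\phi/2\pi}W_0$ and $\phi_u=\theta$. The experimenter may know
everything except $\theta$.

An \emph{experiment} uses $K$ coloured particles, with angles $\phi_i\in(-\pi,\pi]$ and
velocities $\Pi_i$, and an auxiliary quantum system. We put $X=\sum_i\phi_i$. There are
three stages.
\begin{enumerate}
\item \emph{Preparation.} The initial state is
$\psi_\theta(0)=e^{-i\theta X/2\pi}\psi_{\rm in}$, where $\psi_{\rm in}$ is any state
independent of $\theta$.
\item \emph{Evolution.} A finite sequence of steps is carried out, in total time $T$. A
step is either an instantaneous unitary on the colours and the auxiliary system, which may
depend on the angles, or a period of evolution under
\begin{equation}
 H_\theta=\tfrac12\sum_{i=1}^K g_i\Pi_i^2+H_{\rm aux}+V(\phi_1,\dots,\phi_K)\:.
 \label{eq:Hgen}
\end{equation}
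The $g_i$ are mutually commuting operators on the auxiliary system with $0\le g_i\le1$,
and $H_{\rm aux}\ge0$ is a Hamiltonian of that system. The potential $V$ acts on the
colours and the auxiliary system, and is bounded but arbitrarily large. The unitaries,
$g_i$, $H_{\rm aux}$ and $V$ may change from step to step but do not depend on $\theta$.
The state enters each period with finite mean energy.
\item \emph{Read-out.} The angles are measured. Any measurement of the colours and the
auxiliary system, chosen according to the angles found, then gives $\hat\theta$.
\end{enumerate}
On a ring cut open at $\phi=\pi$ the parameter $\theta$ is a pure gauge, and the first
condition says that nothing has crossed the cut before the clock starts. The auxiliary
system can hold a quantum computer and the records of intermediate measurements, so mixed
states and feedback are included. The value $g_i=1$ releases particle $i$, and $g_i=0$
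parks it. A particle which moves anywhere outside a cylinder of radius $r$ is also
included: its cylindrical radius $\rho$ and its height belong to the auxiliary system,
their kinetic energy is $H_{\rm aux}$, and $g=r^2/\rho^2$.

\subsection{Counting laps}

The total angular velocity is $J=\sum_ig_i\Pi_i$. We define the number of laps as
\begin{equation}
 N=\frac{1}{2\pi}\sup_\theta\left(\|X\psi_{\rm in}\|
   +\int_0^T\|J\psi_\theta(t)\|\,dt\right). \label{eq:N}
\end{equation}
The integral is the angle covered at the root-mean-square velocity. The first term charges
for the spread of the particles during the preparation, and contributes at most $K/2$ laps.

We say that an experiment \emph{runs at energy} $E$ if $\sum_ig_i\le1$, as when one
particle moves at a time, and $\langle\frac12\sum_ig_i\Pi_i^2\rangle\le E$ for all $t$ and
$\theta$. The $g_i$ and $\Pi_i$ all commute, so the Cauchy-Schwarz inequality gives
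\begin{equation}
 J^2\le\Big(\sum_ig_i\Big)\sum_ig_i\Pi_i^2\:. \label{eq:CS}
\end{equation}
An experiment which runs at energy $E=\omega^2/2$ therefore has
\begin{equation}
 N\le\frac{\omega T}{2\pi}+\frac K2\:. \label{eq:NET}
\end{equation}

\section{The Aharonov-Bohm Effect at Fractional Times}\label{sec:AB}

We begin with one free particle, and show that there is no need to wait for it to return.

\subsection{The modes in a general gauge field}

Since $\Pi(W\chi)=-iW\chi'$ for any colour-valued function $\chi$, the functions
\begin{equation}
 \Psi_{m,u}(\phi)=\frac{1}{\sqrt{2\pi}}\,e^{i(m+\phi_u/2\pi)\phi}\,W(\phi)\ket u\:,
 \qquad m\in\mathbb Z\:, \label{eq:modes}
\end{equation}
are eigenfunctions of $H$ with energies $E_m=\frac12(m+\phi_u/2\pi)^2$. They are periodic
by Eq.~(\ref{eq:U}), and they form an orthonormal basis when $\ket u$ runs through an
eigenbasis of $U$. We start the particle in the state
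\begin{equation}
 \psi(\phi,0)=h(\phi)\,W(\phi)\ket u=\sum_mc_m\Psi_{m,u}(\phi)\:,\qquad|\phi|\le\pi\:,
 \label{eq:init}
\end{equation}
where the packet $h$ is normalised, vanishes at $\pm\pi$ and has a square-integrable
derivative. This state has $\omega=\|h'\|$ in every gauge field. For the family
(\ref{eq:family}) it is an allowed preparation.

\subsection{Reading out a multiple of the angle}

\head{Result 1.} {\it Let $k$ and $s$ be positive integers. Let the state (\ref{eq:init})
evolve freely for the time $T$, measure $\phi$, and compute $y$, where
\begin{equation}
 T=\frac{2\pi k}{s}=\frac{k}{2s}\,t_R\:,\qquad y=[s\phi-\pi ks]\:. \label{eq:run}
\end{equation}
Then $y$ has exactly the distribution of $[k\phi_u+s\phi_0]$, where $\phi_0$ has the
initial density $|h|^2$.}
\medskip

To see this, use $e^{ijs\phi}\Psi_{m,u}=\Psi_{m+js,u}$ for integer $j$ to write
\begin{equation}
 \langle e^{ijs\phi}\rangle_T=\sum_m\bar c_{m+js}\,c_m\,e^{iT(E_{m+js}-E_m)}\:.
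\end{equation}
The sum converges absolutely, and at the time (\ref{eq:run})
\begin{equation}
 T(E_{m+js}-E_m)=2\pi jkm+jk\phi_u+\pi j^2ks\:.
\end{equation}
The first term is a multiple of $2\pi$, and $j^2$ has the parity of $j$. Hence
\begin{equation}
 \langle e^{ijy}\rangle_T=e^{ijk\phi_u}\,\langle e^{ijs\phi}\rangle_0
 \qquad\text{for all }j\in\mathbb Z\:.
\end{equation}
A distribution on the circle is determined by its Fourier coefficients, so Result 1
follows.

The physical reason is that two modes which differ by $js$ units of angular momentum
differ by exactly $jk$ laps after the time $T$. Only such pairs contribute to the
distribution of $s\phi$. The packet may have split into several copies, but every copy
gives the same $y$.

We call this procedure a \emph{free run}. Every free run with $k=1$ estimates $\phi_u$
itself, with $\hat\theta=y$. The time $t_R$ corresponds to $k=2$ and $s=1$, and gives
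$2\phi_u$, as in \cite{CVA}. (This factor of 2 is absorbed in the definition of the phase
in \cite{Split}, and is noted in Appendix B of \cite{BS}.)

\subsection{An answer which is never wrong}

For $0<\eta<\pi$ consider the packet
\begin{equation}
 h(\phi)=\sqrt{\frac s\eta}\,\cos\frac{\pi s\phi}{2\eta}\quad\text{for }
 |\phi|\le\frac\eta s\:,\qquad h=0\quad\text{elsewhere}\:. \label{eq:cos}
\end{equation}
With this choice (\ref{eq:init}) is a ground state of $H$ between hard walls at
$\pm\eta/s$, whatever the field is. The run begins when the walls are removed. Result 1
gives, with probability one,
\begin{equation}
 \big|[y-k\phi_u]\big|<\eta\:,\qquad\text{at the cost}\qquad
 \omega=\frac{\pi s}{2\eta}\:,\qquad N\le\frac{\pi k}{2\eta}+\frac{\eta}{2\pi s}\:.
 \label{eq:certain}
\end{equation}

No circuit with finitely many calls to controlled $U^{\pm1}$ can guarantee an accuracy
$\epsilon<\pi$ in this way. For the family (\ref{eq:family}), the probability that its
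output lies in a given short arc is a trigonometric polynomial in $\theta$. It would have
to vanish on an interval, hence everywhere, and this cannot hold for all arcs. Circuits
need of order $\epsilon^{-1}\log(1/\delta)$ calls to fail with probability $\delta$
\cite{MdW}, and the optimal input states are discussed in \cite{KB}. There is no
contradiction, since the packet (\ref{eq:cos}) contains arbitrarily high windings although
its mean energy is finite.

In summary, taking $k=1$ and $\eta=\epsilon$, the ring determines $\phi_u$ to within
$\epsilon$ with certainty in the time $t_R/2s$, for any $s$ and any gauge field. Colour
states which are not eigenstates are treated in Appendix \ref{app:colour}.

\section{An Explicit Example}\label{sec:example}

\head{The setup:} The particle has two colours, $\ket r$ and $\ket b$. The field is
$a=-\sigma_1$ on $(\pi/2,\pi)$, $a=-\sigma_3$ on $(\pi,3\pi/2)$, and zero on the other
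half of the ring. Then
\begin{equation}
 U=e^{i\pi\sigma_1/2}\,e^{i\pi\sigma_3/2}=i\sigma_2\:.
\end{equation}
The eigenphases are $\pm\pi/2$. Path ordering matters here, since without it one would
obtain $\pm\pi/\sqrt2$.

\head{The task:} We are given $\ket u=(\ket r+i\ket b)/\sqrt2$, which is an eigenstate of
$U$ but of neither $\sigma_1$ nor $\sigma_3$. We want its phase to within
$\epsilon=\pi/16$, and we may spend only the time $t_R/8$.

\head{The run:} We take $k=1$ and $s=4$, and release the packet $h\propto\cos32\phi$ from
the arc $|\phi|\le\pi/64$. At the time $t_R/8$ the particle is certain to be within
$\pi/64$ of one of the four angles $\pi/8+j\pi/2$. In each case $[4\phi]$ is within
$\pi/16$ of $\phi_u=\pi/2$.

\head{The cost:} Eq.~(\ref{eq:certain}) gives $N\le8+1/128$. We show next that no
experiment solves this task for unknown fields with $N<8$.

\section{Optimal Quantum Phase Estimation}\label{sec:QPE}

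The \emph{error law} of an experiment is the distribution of $[\hat\theta-\theta]$ when
$\theta$ in Eq.~(\ref{eq:family}) is uniformly distributed. A bound on the failure
probability or on the mean square error which holds for every $\theta$ also holds for the
error law. We write $\mathcal H^1$ for the periodic functions with a square-integrable
derivative.

\head{Result 2.} {\it (a) The error law of an experiment with $N<\infty$ laps has a
density $P$, with $\sqrt P\in\mathcal H^1$ and
\begin{equation}
 \|(\sqrt P)'\|\le N\:. \label{eq:bound}
\end{equation}
(b) Let $P$ be a probability density with $\sqrt P\in\mathcal H^1$, and let
$N>\|(\sqrt P)'\|$. Then there is a free run with at most $N$ laps whose error has exactly
the density $P$, for every gauge field and every eigenstate.}
\medskip

Together the two parts give Eq.~(\ref{eq:main}), with $N_{\min}$ understood as an infimum.

\subsection{No experiment needs fewer laps}

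We prove (a) in three steps.

\head{The state changes slowly with the flux:} Replacing $\theta$ by $\theta+\xi$ adds
$\xi/2\pi$ to each $\Pi_i$, so
\begin{equation}
 \Delta\equiv H_{\theta+\xi}-H_\theta=\frac{\xi}{2\pi}J+\frac{\xi^2}{8\pi^2}\sum_ig_i\:,
 \label{eq:Delta}
\end{equation}
with $J$ taken at $\theta$. Both $V$ and $H_{\rm aux}$ have dropped out. For a period of
length $\tau$, Duhamel's formula (see Appendix \ref{app:tech}) gives
\begin{equation}
 \big\|\big(e^{-i\tau H_{\theta+\xi}}-e^{-i\tau H_\theta}\big)\psi\big\|
 \le\int_0^\tau\big\|\Delta\,e^{-itH_\theta}\psi\big\|\,dt\:. \label{eq:Duhamel}
\end{equation}
The distance between $\psi_{\theta+\xi}$ and $\psi_\theta$ is initially at most
$|\xi|\,\|X\psi_{\rm in}\|/2\pi$. Instantaneous unitaries leave it unchanged. During a
period it grows by at most (\ref{eq:Duhamel}), with $\psi$ the state $\psi_\theta$ at the
start of the period. Adding up,
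\begin{equation}
 \|\psi_{\theta+\xi}(T)-\psi_\theta(T)\|\le N|\xi|+\Lambda\xi^2\:,\qquad
 \Lambda=\frac{KT}{8\pi^2}\:. \label{eq:Lip}
\end{equation}

\head{The output is periodic in the flux:} The function $e^{-iX}$ is single valued, and
$H_{\theta+2\pi}=e^{-iX}H_\theta e^{iX}$. It commutes with the instantaneous unitaries,
and $\psi_{\theta+2\pi}(0)=e^{-iX}\psi_\theta(0)$. Therefore
$\psi_{\theta+2\pi}(T)=e^{-iX}\psi_\theta(T)$. The read-out does not see a phase which
depends only on the angles, so the distribution $\mu_\theta$ of $\hat\theta$ satisfies
$\mu_{\theta+2\pi}=\mu_\theta$.

\head{The error law is smooth:} Let $\mathcal T_\xi$ rotate a distribution on the circle
by $\xi$. The error law and, by periodicity, its rotations are
\begin{equation}
 P=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\mathcal T_{-\theta}\,\mu_\theta\:,\qquad
 \mathcal T_\xi P=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\mathcal T_{-\theta}\,\mu_{\theta+\xi}\:.
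\end{equation}
We compare them in the Hellinger distance $d$, whose properties are recalled in
Appendix \ref{app:tech}. It is invariant under rotations, its square is jointly convex,
and $d(\mu_{\theta+\xi},\mu_\theta)$ is at most the left hand side of (\ref{eq:Lip}).
Hence
\begin{equation}
 d(\mathcal T_\xi P,P)\le N|\xi|+\Lambda\xi^2\:. \label{eq:dP}
\end{equation}
In particular $\mathcal T_\xi P\to P$ in total variation as $\xi\to0$. So $P$ is the limit
in total variation of its averages over short intervals of rotations. These averages have
densities, and therefore so does $P$. Let $f$ be the square root of this density, with
coefficients $f_m$ in the orthonormal Fourier basis. By Parseval's identity,
(\ref{eq:dP}) reads
\begin{equation}
 \sum_m|f_m|^2\,\frac{4\sin^2(m\xi/2)}{\xi^2}\le(N+\Lambda|\xi|)^2\:.
\end{equation}
Letting $\xi\to0$ and using Fatou's lemma we get $\sum_mm^2|f_m|^2\le N^2$, which is (a).

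\subsection{Free motion attains the bound}

For (b) let $f=\sqrt P$, choose integers $2\le M\le s$, and use the packet
\begin{equation}
 h(\phi)=\Gamma(\phi)f(s\phi)\:,\qquad
 \Gamma(\phi)=\sqrt{\frac{2s}{M}}\,\cos\frac{s\phi}{2M}\quad\text{for }
 |\phi|\le\frac{\pi M}{s}\:,
\end{equation}
with $\Gamma=0$ elsewhere. For a given $z$, let a bar denote the average over the $s$
points of the ring with $[s\phi]=z$, so that
$\int d\phi\,(\cdots)=\int dz\,\overline{(\cdots)}$. For almost every $z$ exactly $M$ of
these points lie in the support of $\Gamma$. At these points $s\phi/M$ advances in steps
of $2\pi/M$, so $e^{is\phi/M}$ sums to zero. The double angle formulas then give
\begin{equation}
 \overline{\Gamma^2}=1\:,\qquad\overline{\Gamma\Gamma'}=0\:,\qquad
 \overline{\Gamma'^2}=\frac{s^2}{4M^2}\:.
\end{equation}
The first identity shows that $h$ is normalised and that $[s\phi_0]$ has the density $P$.
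By Result 1 with $k=1$, so does the error. The three identities together give
$\|h'\|^2=s^2\big(\|f'\|^2+1/(4M^2)\big)$. Since $T=2\pi/s$ and $\|\phi h\|\le\pi M/s$,
the number of laps is at most
\begin{equation}
 \sqrt{\|f'\|^2+\frac1{4M^2}}+\frac{M}{2s}\:.
\end{equation}
This tends to $\|f'\|$ for $s=M^2\to\infty$, which proves (b).

\subsection{The price of accuracy}

Result 2 turns the search for the best experiment into a ground state problem for
$f=\sqrt P$. Problems of this type are familiar from \cite{Hayashi} and, since
$4\|f'\|^2$ is the Fisher information of $P$, from statistics \cite{Huber}. We give three
cases.

\begin{enumerate}
\item \emph{Certainty.} If $|z|\le\epsilon<\pi$ with probability one, the continuous
function $f$ vanishes outside $(-\epsilon,\epsilon)$. The ground state energy of a box
gives $\|f'\|\ge\pi/(2\epsilon)$. Hence
\begin{equation}
 N_{\min}=\frac{\pi}{2\epsilon}\:. \label{eq:zero}
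\end{equation}
The run (\ref{eq:certain}) with $k=1$ exceeds this by at most $\epsilon/(2\pi s)$ laps.

\item \emph{Failure probability $\delta$.} For $\gamma>0$ let
$0<\kappa<\pi/(2\epsilon)$ solve
$\kappa\tan(\kappa\epsilon)=\gamma\tanh(\gamma(\pi-\epsilon))$. Let $f$ be continuous,
proportional to $\cos\kappa z$ for $|z|\le\epsilon$, and proportional to
$\cosh(\gamma(\pi-|z|))$ elsewhere. This is a positive periodic eigenfunction of
$-\partial_z^2+(\kappa^2+\gamma^2)1_{|z|>\epsilon}$, and so it is the ground state. It
therefore minimises $\|f'\|$ among normalised functions with no more weight outside
$[-\epsilon,\epsilon]$. This weight $\delta$ takes all values between $0$ and
$1-\epsilon/\pi$ as $\gamma$ varies. For $\epsilon\to0$ at fixed $x=\kappa\epsilon$ the
integrals give
\begin{equation}
 \delta=\frac{\cos^2x}{1+x\tan x}\:,\qquad
 (\epsilon N_{\min})^2=\frac{x^3\tan x}{1+x\tan x}\:,\qquad0<x<\frac\pi2\:.
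\end{equation}

\item \emph{Mean square error $\sigma^2$.} Integration by parts gives
\begin{equation}
 1-\frac{\sigma^2}{2}\le\int f^2\cos z\,dz=-2\int ff'\sin z\,dz\le2\sigma N\:,
\end{equation}
so $N\ge1/(2\sigma)-\sigma/4$. A narrow Gaussian $f$ has $\sigma\|f'\|\to1/2$. Hence
$\sigma N_{\min}\to1/2$ as $\sigma\to0$.
\end{enumerate}

We can now place the earlier proposals. The packet of \cite{Split,BS} is an equal
superposition of the modes $|m|\le l$ and makes of order $l$ laps. Its density at the
revival is $\sin^2((l+\frac12)z)/[2\pi(2l+1)\sin^2(z/2)]$, where $z$ is the distance from
the peak. The slowly decaying tails give a failure probability of order $1/(N\epsilon)$
and a root-mean-square error of order $N^{-1/2}$, against the optimal $1/(2N)$. The
Gaussian packet of \cite{CVA} has the best shape for the mean square error, but needs of
order $\epsilon^{-1}\sqrt{\log(1/\delta)}$ laps for the failure probability $\delta$.

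\subsection{The shortest time at a given energy}

A single free run cannot be both slow and accurate. Suppose the estimate is any function
$\hat\theta(\phi)$ of the final position of one free particle, and is within
$\epsilon<\pi$ with certainty. Then $\psi_\theta(T)$ vanishes almost everywhere outside
the set $\{\phi:|[\hat\theta(\phi)-\theta]|\le\epsilon\}$. The measure of this set
averages to $2\epsilon$ over $\theta$. For some $\theta$ the continuous function
$|\psi_\theta(T)|$ is therefore nonzero only on arcs of length at most $2\epsilon$. Since
$\big||\psi|'\big|\le|\Pi\psi|$, the box bound gives $E\ge\pi^2/(8\epsilon^2)$, however
long we wait. The packet (\ref{eq:cos}) with $k=s=1$ attains this value exactly.

A few free runs remove the obstacle. We combine them as in Kitaev's algorithm
\cite{Kitaev}, but since no run can fail, none has to be repeated.

\head{Result 3.} {\it Let $\omega=\sqrt{2E}$ and $N_0=\pi/(2\epsilon)$. An experiment with
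$K$ particles which runs at energy $E$, and finds the phase to within $\epsilon<\pi$ with
certainty, takes a time
\begin{equation}
 T\ge\frac{\pi^2}{\epsilon\,\omega}\Big(1-\frac{K\epsilon}{\pi}\Big)\:. \label{eq:Tlow}
\end{equation}
Conversely, let $E\ge9/8$ and $\epsilon\le\pi/18$. Then $K\le2+\log_2N_0$ consecutive free
runs of energy $E$, each with a particle of colour $\ket u$, solve this task for every
gauge field in the total time}
\begin{equation}
 T\le\frac{\pi^2}{\epsilon\,\omega}\left(1+\frac{1}{\lfloor\min(2\omega,\sqrt{N_0})\rfloor-2}
 +\frac{2+\log_2N_0}{\sqrt{N_0}}\right). \label{eq:Tup}
\end{equation}

The lower bound is (\ref{eq:NET}) combined with (\ref{eq:zero}). For the upper bound put
\begin{equation}
 s=\Big\lceil\frac{\omega}{\sqrt{N_0}}\Big\rceil\:,\qquad\lambda=\frac\omega s\:,\qquad
 \eta=\frac{\pi}{2\lambda}\:,\qquad B=\lfloor2\lambda\rfloor-1\:.
\end{equation}
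Then $\lambda\le\sqrt{N_0}$. Also $2\lambda\ge\min(2\omega,\sqrt{N_0})\ge3$, because
either $s=1$ or $s\le2\omega/\sqrt{N_0}$. Thus $B\ge2$ and $(B+1)\eta\le\pi$. All runs use
the packet (\ref{eq:cos}) with these $s$ and $\eta$, which has energy $E$. Their values of
$k$ are defined backwards, by
\begin{equation}
 k_K=\lceil N_0/\lambda\rceil\:,\qquad k_{j-1}=\lceil k_j/B\rceil\:,
\end{equation}
stopping at $k_1=1$. Since $k_K\le N_0$, we have
$K=1+\lceil\log_Bk_K\rceil\le2+\log_2N_0$.

Run $j$ returns $y_j=[k_j\phi_u+z_j]$ with $|z_j|<\eta$. Define
\begin{equation}
 \hat\theta_1=y_1\:,\qquad
 \hat\theta_{j+1}=\hat\theta_j+\frac{[y_{j+1}-k_{j+1}\hat\theta_j]}{k_{j+1}}\:.
\end{equation}
We claim that $\hat\theta_j=\phi_u+z_j/k_j$ modulo $2\pi$. This is true for $j=1$. If it
is true for $j$, the expression in the bracket equals $z_{j+1}-z_jk_{j+1}/k_j$ modulo
$2\pi$. That number has modulus less than $(1+B)\eta\le\pi$, so it is the value of the
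bracket, and the claim follows for $j+1$. The final error is less than
$\eta/k_K\le\epsilon$.

Finally, $k_{j-1}-1\le(k_j-1)/B$ and $k_K-1\le N_0/\lambda$, so
\begin{equation}
 \frac{\omega T}{2\pi}=\lambda\sum_{j=1}^Kk_j\le N_0\frac{B}{B-1}+\lambda K\:.
\end{equation}
Inserting the bounds on $B$, $\lambda$ and $K$ gives (\ref{eq:Tup}).

In summary, among experiments with $K\ll1/\epsilon$ particles the shortest time is, in
ordinary units and with $v=\sqrt{2E/m_q}$,
\begin{equation}
 T_{\min}=\frac{\pi^2r}{\epsilon\,v}\,\big(1+o(1)\big)\:, \label{eq:law}
\end{equation}
as $\epsilon\to0$ and $m_qvr/\hbar\to\infty$ at any relative rate. Even at the fixed
energy $9\hbar^2/(8m_qr^2)$ every precision is reached, in a time within a factor
$2+o(1)$ of the lower bound.

Note that Eq.~(\ref{eq:law}) does not contain $\hbar$. In \cite{Split} the running time
$t_R$ diverges in the classical limit. This can be avoided: at fixed $v$ and $\epsilon$, a
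single run with $k=1$, $\eta=\epsilon$ and $s=\lfloor\omega/N_0\rfloor$ has
$T\to\pi^2r/(\epsilon v)$ as $\hbar\to0$. What becomes singular is the spacing $2\pi/s$ of
the fringes which the detector must resolve.

\section{Simulation}\label{sec:simul}

How hard is it to predict where the particle will be found? The method considered in
\cite{BS} takes up to $\mathcal O(2^{3b}n^3)$ operations for $b$ binary digits, but the
cost of one method is not a lower bound. To obtain one we use the ring as a cyclic version
of Feynman's clock \cite{Feynman,Nagaj}.

Let the colour consist of $\log_2n$ qubits, and let $G_1,\dots,G_L$ be Hadamard, NOT, $Z$,
CNOT or Toffoli gates. This gate set is universal \cite{Aharonov}. Divide
$(\pi/2,3\pi/2)$ into $L$ equal arcs, and set $a=L(1-G_j)/2$ on the $j$'th arc and $a=0$
on the rest of the ring. Since $G_j^2=1$, the $j$'th arc transports the colour by
$e^{i\pi(1-G_j)/2}=G_j$, and $U=G_1G_2\cdots G_L$.

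Start with the colour $\ket0=\ket{0\dots0}$ and the packet (\ref{eq:cos}) with $s=1$ and
$\eta=2^{-b}\pi/3$. This is a product state of energy $\frac98\cdot4^b$. In the time
$2\pi k$ it makes $\omega T/2\pi=3D/2$ laps, where $D=2^bk$. Let $p$ be the probability
that $\cos(2^by)>0$. For $b=0$ this just asks in which half of the ring the particle is
found. The \emph{ring problem} is to decide whether $p\ge2/3$ or $p\le1/3$, given that one
of the two holds. The input is the list of gates, $b$ in unary and $k$ in binary.

\head{Result 4.} {\it (a) Restricted to $D$ at most the input length, the ring problem is
complete for quantum polynomial time (promise BQP). It is already hard at energy $9/8$ and
time $t_R/2$. (b) Without this restriction it is complete for polynomial space (PSPACE).
It is hard both at the fixed energy $9/8$ and at the fixed time $t_R/2$. (c) It can be
solved classically in a time polynomial in $n$, $L$ and $\log D$.}
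\medskip

The reductions adapt those known for phase estimation with circuits \cite{WZ,FL,AA}, and a
related role of energy in bosonic computation is studied in \cite{Rudolph}. Result 1 lets
us transfer them to the continuous ring without any discretisation error. Indeed, by
Result 1 and Appendix \ref{app:colour},
\begin{equation}
 p=\bra0F(U^D)\ket0\:,\qquad
 F(e^{i\alpha})=\frac3\pi\int_{-\pi/3}^{\pi/3}\cos^2\frac{3z}{2}\;
 1_{\cos(\alpha+z)>0}\,dz\:. \label{eq:p}
\end{equation}
The function $F$ is continuous and independent of the input, with $F(1)=1$ and $F(-1)=0$.

\head{Algorithms:} Fix a trigonometric polynomial with rational coefficients which is
uniformly within $1/20$ of $F$. It is then enough to find a fixed number of amplitudes
$\bra0U^{jD}\ket0$ to a fixed accuracy. Hadamard tests do this with $\mathcal O(LD)$
gates, which gives membership in (a). Classically, repeated squaring produces $U^{jD}$ in
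$\mathcal O(L+\log D)$ matrix products. Each product amplifies the errors in the entries
by a factor $\mathcal O(n)$, so $\mathcal O((L+\log D)\log n)$ digits are enough. Storing
the matrices gives (c). Recomputing each entry recursively when it is needed uses space
polynomial in $\log n$, $L$ and $\log D$, which gives membership in (b).

\head{Hardness:} Let $C$ be a circuit which accepts when its first qubit is found to be
$1$. Take $D=1$ and $U=C^\dagger(-Z_1)C$, where $-Z$ is a $Z$ gate between two NOT gates.
Then $U^2=1$, so $F(U)=(1+U)/2$, and $p$ is exactly the acceptance probability of $C$.
This proves (a). In Appendix \ref{app:pspace} we construct, from any quantified Boolean
formula, a circuit $U$ of polynomial size and a power of two $D$ with
$U^D\ket0=\pm\ket0$. The sign is positive exactly when the formula is true, so $p$ is $1$
or $0$ accordingly. We may take either $(b,k)=(0,D)$ or $(b,k)=(\log_2D,1)$, which
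proves (b).

\medskip
By (c), the exponential growth with the number of digits found in \cite{BS} belongs to the
brute force method. The real obstacle is a large number of colours. An efficient classical
simulation would then, by (a), simulate every efficient quantum computation. By (b), even
a quantum computer cannot follow the ring at a cost polynomial in $L$, $\log n$ and the
number of digits, unless BQP equals PSPACE.

\section{Conclusion}

The picture of \cite{Split,BS}, in which each lap around the flux is one application of
$U$, also gives the exact cost of phase estimation. An error density $P$ costs
$\|(\sqrt P)'\|$ laps, and potentials, entanglement and feedback cannot improve on a free
particle released from a suitable packet. An answer within $\epsilon$ which is never wrong
costs $\pi/(2\epsilon)$ laps, and time and energy can be traded against each other
according to Eq.~(\ref{eq:law}). The number of laps also decides whether simulating the
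ring is a problem for a quantum computer or for polynomial space.

We have not determined the exact constant in the running time when the energy is held
fixed at a few units of $\hbar^2/(m_qr^2)$. There the bounds (\ref{eq:Tlow}) and
(\ref{eq:Tup}) differ by a factor of up to $2+o(1)$.

\appendix

\section{Two Technical Steps}\label{app:tech}

\head{Duhamel's formula:} The Hamiltonian (\ref{eq:Hgen}) is defined as a sum of quadratic
forms, and finite mean energy means that the state lies in its form domain. By
(\ref{eq:CS}),
\begin{equation}
 \|J\psi\|^2\le2K\big(\langle\psi|H_\theta|\psi\rangle+\|V\|\,\|\psi\|^2\big)\:.
 \label{eq:rel}
\end{equation}
Thus $\Delta$ in (\ref{eq:Delta}) has relative bound zero with respect to $H_\theta$. By
the Kato-Rellich theorem $H_{\theta+\xi}=H_\theta+\Delta$ holds for the operators, with a
common domain. For $\psi$ in this domain, (\ref{eq:Duhamel}) follows by integrating the
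$t$-derivative of $e^{-i(\tau-t)H_{\theta+\xi}}e^{-itH_\theta}\psi$. By (\ref{eq:rel}) and
conservation of energy, both sides of (\ref{eq:Duhamel}) are continuous in the form norm.
The operator domain is dense in the form domain, so (\ref{eq:Duhamel}) holds for all
states of finite mean energy.

\head{The Hellinger distance:} For probability measures $\mu$ and $\mu'$,
\begin{equation}
 d(\mu,\mu')^2=\sup\sum_I\Big(\sqrt{\mu(I)}-\sqrt{\mu'(I)}\Big)^2\:,
\end{equation}
where the supremum is over finite partitions into measurable sets $I$. When densities
exist, $d$ is the $L^2$ distance between their square roots. Joint convexity of $d^2$
follows from that of $(\sqrt x-\sqrt{x'})^2$. The Cauchy-Schwarz inequality gives
$\sum_I|\mu(I)-\mu'(I)|\le2d(\mu,\mu')$, so $d$ controls the total variation. Finally,
suppose that $\mu$ and $\mu'$ come from the same measurement $\mathcal M$ on the states
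$\psi$ and $\psi'$. Then $\sqrt{\mu(I)}=\|\mathcal M(I)^{1/2}\psi\|$, and the triangle
inequality bounds each sum by
$\sum_I\|\mathcal M(I)^{1/2}(\psi-\psi')\|^2=\|\psi-\psi'\|^2$.

\section{General Colour States}\label{app:colour}

Replace $\ket u$ in (\ref{eq:init}) by $\sum_uw_u\ket u$, where the sum runs over an
orthonormal eigenbasis of $U$. By (\ref{eq:modes}) each term evolves separately, so
\begin{equation}
 \psi(\phi,T)=W(\phi)\sum_uw_u\,\chi_u(\phi)\ket u\:,
\end{equation}
where $\chi_u$ is the scalar amplitude obtained for the eigenstate $\ket u$. Since $W$ is
unitary, the position density is $\sum_u|w_u|^2|\chi_u|^2$. Result 1 therefore holds with
$\phi_u$ drawn at random with the probabilities $|w_u|^2$.

For the packet (\ref{eq:cos}) with $k=1$, the amplitude $\chi_u$ vanishes unless
$|[y-\phi_u]|<\eta$. The colour left by the position measurement, carried back to the
origin by $W(\phi)^{-1}$, then lies exactly in the span of the eigenvectors with phases
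within $\eta$ of $y$.

\section{A Circuit for Polynomial Space}\label{app:pspace}

Deciding the truth of a quantified Boolean formula is PSPACE-complete \cite{SM}. Let
$\varphi_0(x_1,\dots,x_\nu)$ be its quantifier-free part, with $x_1$ the innermost
variable. Let $\varphi_i$ be the AND or the OR, according to the $i$'th quantifier, of
$\varphi_{i-1}$ at the two values of $x_i$. The answer is $\varphi_\nu$.

Using recursive uncomputation \cite{Bennett}, we build reversible circuits $C_i$ which add
$\varphi_i$ modulo 2 to a target bit and restore all other bits, provided that their work
bits start at zero. The circuit $C_0$ has polynomial size. The circuit $C_i$ has two new
work bits. It applies $C_{i-1}$ with the first as target, flips $x_i$, applies $C_{i-1}$
with the second as target, and flips $x_i$ back. It then adds the AND or the OR of the two
work bits to its own target, and repeats the first four operations to clear them. The
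lengths obey $\ell_i=4\ell_{i-1}+\mathcal O(1)$, and any given gate of $C_\nu$ can be
found in polynomial time by descending the recursion.

Consider the sequence made of $C_\nu$, then $-Z$ on its target, then $C_\nu$ again. It
maps $\ket0$ to $\ket0$ if the formula is true and to $-\ket0$ if it is false. Pad it with
identities to a sequence of gates $S_0,\dots,S_{D-1}$, where $D$ is a power of two and
$\log_2D$ is polynomial. Add a counter and put
\begin{equation}
 U=\sum_{j=0}^{D-1}\ket{j+1\bmod D}\bra j\otimes S_j\:.
\end{equation}
This operator has a circuit of polynomial size, with extra work bits which start and end
at zero. The circuit computes from $j$ which of the polynomially many possible gates is
$S_j$, applies each of them controlled on the result, erases the result, and increments
the counter. Applying $U$ to $\ket0$ a total of $D$ times runs the whole sequence and
returns the counter to zero. Hence $U^D\ket0=\pm\ket0$, with the required sign.

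\section{Idealisations}\label{app:ideal}

As in \cite{Split,BS}, the particles are non-relativistic and the gauge field is a
classical background. The time needed to prepare and to detect the particles is not
counted, and neither is the cost of producing the field. The latter explains how
Result 4(a) can run a long circuit at fixed energy and time, since the field has strength
$L$. A related phenomenon is described in \cite{Jordan}.

Certainty is a property of the ideal model, but small imperfections have a bounded effect
on the run (\ref{eq:certain}). The ideal final state has no amplitude on the wrong
outcomes, so the failure probability is at most the squared distance to that state.
\begin{enumerate}
\item A perturbation of norm at most $V_0$, which may depend on time and couple to an
environment, moves the state by at most $V_0T$. The failure probability is at most
$(2\pi kV_0/s)^2$, so fast runs are protected against disorder.
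\item A timing error $\tau$ gives a failure probability of at most $2E|\tau|$, because
$|e^{ix}-1|^2\le2|x|$ and $H\ge0$.
\item An error $\delta\phi$ in the measured position adds at most $s|\delta\phi|$ to the
error in $y$. This is small compared to $\eta$ when $|\delta\phi|\ll\pi/(2\omega)$.
\end{enumerate}
The last two tolerances depend only on the energy. For each of the low energy runs of
Result 3 they therefore stay fixed as the precision increases.

\begin{thebibliography}{99}

\bibitem{Split} K. Splittorff, \emph{Quantum Phase Estimation and the Aharonov-Bohm
effect}, arXiv:2407.11179.

\bibitem{BS} A. L. P. Bjerregaard and K. Splittorff, \emph{Building intuition for Quantum
Algorithms using the Aharonov-Bohm effect}, arXiv:2509.11893.

\bibitem{AB} Y. Aharonov and D. Bohm, Phys. Rev. {\bf115}, 485 (1959).

\bibitem{WuYang} T. T. Wu and C. N. Yang, Phys. Rev. D {\bf12}, 3845 (1975).

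\bibitem{Kitaev} A. Yu. Kitaev, \emph{Quantum measurements and the Abelian Stabilizer
Problem}, arXiv:quant-ph/9511026.

\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum
Information} (Cambridge University Press, 2000).

\bibitem{CVA} E. Cohen, L. Vaidman and Y. Aharonov, \emph{How to Measure Magnetic Flux
with a Single Position Measurement?}, arXiv:1408.5871.

\bibitem{KSH} F. Kia{\l}ka, B. A. Stickler and K. Hornberger, \emph{Orbital angular
momentum interference of trapped matter waves}, arXiv:2006.04491.

\bibitem{Zyg} B. Zygelman, \emph{Abelian and non-Abelian topological behavior of a neutral
spin-1/2 particle in a background magnetic field}, arXiv:2008.07607.

\bibitem{AP} I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A {\bf139}, 449 (1989).

\bibitem{RR} S. Raghav and U. Roy, \emph{Quantum-Enhanced Matterwave Interferometry in a
Ring Waveguide}, arXiv:2610.29562.

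\bibitem{APP} Y. Aharonov, H. Pendleton and A. Petersen, Int. J. Theor. Phys. {\bf2}, 213
(1969).

\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum
Theory} (North-Holland, 1982).

\bibitem{BHZW} D. W. Berry, M. J. W. Hall, M. Zwierz and H. M. Wiseman, \emph{Optimal
Heisenberg-style bounds for the average performance of arbitrary phase estimates},
arXiv:1209.3547.

\bibitem{Hayashi} M. Hayashi, \emph{Fourier Analytic Approach to Quantum Estimation of
Group Action}, arXiv:1209.3463; \emph{Special functions in quantum phase estimation},
arXiv:2302.06899.

\bibitem{Boixo} S. Boixo, S. T. Flammia, C. M. Caves and J. M. Geremia, Phys. Rev. Lett.
{\bf98}, 090401 (2007).

\bibitem{PJ} S. Pang and A. N. Jordan, Nat. Commun. {\bf8}, 14695 (2017).

\bibitem{LuYu} W. Lu and Q. Yu, \emph{Attainable Quantum Fisher Information for the
Aharonov-Bohm Phase}, arXiv:2612.12228.

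\bibitem{MdW} N. S. Mande and R. de Wolf, \emph{Tight Bounds for Quantum Phase Estimation
and Related Problems}, arXiv:2305.04908.

\bibitem{KB} K. Kristjuhan and D. W. Berry, \emph{Quantum phase estimation with optimal
confidence interval using three control qubits}, arXiv:2601.16474.

\bibitem{Huber} P. J. Huber, \emph{Robust Statistics} (Wiley, 1981).

\bibitem{Feynman} R. P. Feynman, Found. Phys. {\bf16}, 507 (1986).

\bibitem{Nagaj} D. Nagaj, \emph{Fast Universal Quantum Computation with Railroad-switch
Local Hamiltonians}, arXiv:0908.4219.

\bibitem{Aharonov} D. Aharonov, \emph{A Simple Proof that Toffoli and Hadamard are Quantum
Universal}, arXiv:quant-ph/0301040.

\bibitem{WZ} P. Wocjan and S. Zhang, \emph{Several natural BQP-Complete problems},
arXiv:quant-ph/0606179.

\bibitem{FL} B. Fefferman and C. Y.-Y. Lin, \emph{A Complete Characterization of Unitary
Quantum Space}, arXiv:1604.01384.

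\bibitem{AA} Y. Atia and D. Aharonov, Nat. Commun. {\bf8}, 1572 (2017).

\bibitem{Rudolph} D. Rudolph, A. Motamedi, D. Sambrani, H. R. Naeij, U. Chabaud,
S. Gharibian and S. Mehraban, \emph{A physical and universal model of bosonic computations
with Solovay-Kitaev theorem}, arXiv:2609.40226.

\bibitem{SM} L. J. Stockmeyer and A. R. Meyer, in \emph{Proceedings of the 5th ACM
Symposium on Theory of Computing} (1973), p.~1.

\bibitem{Bennett} C. H. Bennett, SIAM J. Comput. {\bf18}, 766 (1989).

\bibitem{Jordan} S. P. Jordan, \emph{Fast quantum computation at arbitrarily low energy},
arXiv:1701.01175.

\end{thebibliography}

\end{document}
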